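\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\invT}{^{-\mathsf{T}}}
\newcommand{\tr}{^{\mathsf{T}}}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\bilip}{bilip}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\mean}{mean}

\title{Irreducible Bilipschitz Mappings of Euclidean Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
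We show that in every dimension $d\geq 2$ there are bilipschitz homeomorphisms of $\R^d$, with constant arbitrarily close to one, which are not the composition of two homeomorphisms of smaller distortion. This answers the two-factor form of the bilipschitz factorisation problem in the negative. It also yields mappings which require asymptotically twice as many factors of small distortion as the logarithmic spiral with the same bilipschitz constant.
\end{abstract}

\section{Introduction}
This article settles the question of whether every bilipschitz homeomorphism of $\R^d$, other than an isometry, can be split into two homeomorphisms of strictly smaller distortion. On the line this is easy. If $f$ is increasing and $L$-bilipschitz, and $g$ is a primitive of $\sqrt{f'}$, then $g$ and $f\circ g^{-1}$ are both $\sqrt{L}$-bilipschitz. The measurable Riemann mapping theorem provides a similar splitting for the dilatation of a planar quasiconformal mapping~\cite{AIM}. We prove that, for bilipschitz mappings in any dimension $d\geq 2$, it may be impossible to lower the distortion at all in this way.

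The question is the two-factor form of the \emph{bilipschitz factorisation problem}, which asks whether every bilipschitz homeomorphism is a finite composition of mappings of small distortion; see \cite[Conjecture~1.1]{FM} and \cite[p.~184]{AIM}. Fletcher and Markovic~\cite{FM} obtained such factorisations for $C^1$ diffeomorphisms of spheres, and Fletcher and Vellis~\cite{FV} for certain multitwists. David, Romney and Schul~\cite{DRS} showed that every bilipschitz embedding of a cube factorises outside a set of small measure.

The known lower bounds come from spirals. The planar mapping $s_k(z)=ze^{ik\log|z|}$ has bilipschitz constant $L$, where $|k|=L-L^{-1}$. Freedman and He~\cite{FH} discovered that for large $L$ it needs many more $\alpha$-bilipschitz factors than the one-dimensional case suggests. The exact number is
\begin{equation}\label{eq:spiral}
\left\lceil\frac{L-L^{-1}}{\alpha-\alpha^{-1}}\right\rceil;
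\end{equation}
see Gutlyanski\u{\i} and Martio~\cite{GM} and Astala, Iwaniec, Prause and Saksman~\cite[Theorem~6.4]{AIPS}. In the quasiconformal setting, He and Liu~\cite{HL} used spirals to construct mappings in dimensions $d\geq3$ with no minimal factorisation, and McMillan~\cite{McMillan} found topological obstructions to factorisation on certain manifolds.

Spirals do not decide our question, because $s_k=s_{k/2}\circ s_{k/2}$. Moreover, when $L$ is close to $1$ this splitting is asymptotically as good as the one on the line. To our knowledge, no bilipschitz homeomorphism of $\R^d$ was known for which every splitting fails.

\subsection*{Main Results}
For an injective mapping $f$ we write
\[
\bilip(f):=\max\{\lip(f),\lip(f^{-1})\},\qquad \dis(f):=\lip(f)\lip(f^{-1}).
\]
The second quantity is the scale invariant distortion, and $\dis(f)\leq\bilip(f)^2$. Our theorem applies to both.

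\begin{thm}\label{thm:main}
For every $d\geq2$ there is $L_0=L_0(d)>1$ with the following property. For each $L\in(1,L_0]$ there is an $L$-bilipschitz homeomorphism $f\colon\R^d\to\R^d$, equal to the identity outside the unit ball, such that whenever $f=h\circ g$ for bilipschitz homeomorphisms $g,h$ of $\R^d$, we have
\[
\max\{\dis(g),\dis(h)\}\geq L^2 .
\]
In particular, $\max\{\bilip(g),\bilip(h)\}\geq L$.
\end{thm}

Theorem~\ref{thm:main} also restricts factorisations with many factors.

\begin{cor}\label{cor:count}
Let $f$ and $L$ be as in Theorem~\ref{thm:main} and let $\alpha>1$. If $f$ is a composition of $N$ homeomorphisms of $\R^d$, each of them $\alpha$-bilipschitz, then
\[
N\geq 2\left\lceil\frac{\log L}{\log\alpha}\right\rceil-1 .
\]
\end{cor}

As $\alpha\to1$, the ratio of this bound to \eqref{eq:spiral} tends to $4\log L/(L-L^{-1})$, which is close to $2$ for $L$ close to $1$. Thus the logarithmic spiral is not the hardest planar mapping to factorise.

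\subsection*{Remarks on Theorem~\ref{thm:main}}
It is essential that the intermediate space is $\R^d$. If $f$ is $L$-bilipschitz, then the mapping $x\mapsto(x,f(x))$ onto the graph of $f$ and the projection from the graph to the second factor both have $\dis\leq L$. So a perfect splitting always exists through a Lipschitz graph in $\R^{2d}$.

We do not know whether the conclusion of Theorem~\ref{thm:main} holds for large $L$. Nor does the theorem decide whether $f$ is a composition of some larger number of mappings of small distortion.

\subsection*{Strategy for the proof of the main theorem}
Let $Q:=(0,1)^d$. Most of the paper is devoted to the following local statement, in which the permitted distortion of the factors is fixed in advance.

\begin{thm}\label{thm:local}
For every $d\geq2$ there is $L_0\in(1,\sqrt2]$ with the following property. If $1<L\leq L_0$ and $1<\Lambda<L^2$, then there is an $L$-bilipschitz homeomorphism $\varphi$ of $\R^d$, equal to the identity outside $Q$, such that no $L$-bilipschitz mapping $g\colon Q\to\R^d$ satisfies both $\dis(g)\leq\Lambda$ and $\dis(\varphi\circ g^{-1})\leq\Lambda$.
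\end{thm}

\begin{proof}[Sketch of the proof]
Suppose that, in some region, $\varphi$ is a very fine oscillation around a linear mapping $M$. We show that well chosen oscillations impose on $g$, at the coarse scale, a lower bound
\[
|Dg\,\xi|\geq \nu_M(\xi)/T,\qquad \xi\in\R^d .
\]
Here $\nu_M$ is a norm which interpolates between $|\xi|$ and $|M\xi|$. For large $T$ the bound is trivial. Three observations show that it improves itself.
\begin{enumerate}[(a)]
\item\label{a} Let $\sigma$ be a principal direction of $M$ whose stretch is not close to $L$ or $L^{-1}$. Insert a fine zigzag along $\sigma$. Then no curve in this direction is straight both in the domain and in the image of $\varphi$, and the bound improves in direction $\sigma$.
\item\label{b} If the stretch is close to $L$ or $L^{-1}$, there is no room for a zigzag. In this case we arrange for a perpendicular direction to have the opposite extreme stretch. Equality in the bound at $\sigma$ would then make the distortion of $g$ or of $\varphi\circ g^{-1}$ exceed $\Lambda$.
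\item\label{c} An improvement in direction $\sigma$ which holds only on parallel layers of small relative thickness $p$ gives an improvement of order $p^{1/(2d)}$ at the coarse scale. The loss in the other directions is only of order $p$.
\end{enumerate}
Inside the layers we are free to make $\sigma$ a principal direction, so that \eqref{a} or \eqref{b} applies. By \eqref{c} we can afford to do this for each member of a fine net of directions in turn. This reduces $T$ by a fixed factor. After finitely many rounds the bound contradicts $\lip(g)\leq L$.
\end{proof}

The idea of defeating a bilipschitz mapping by an estimate which improves from scale to scale goes back to Burago and Kleiner~\cite{BK} and McMullen~\cite{McM}. Our oscillations are laminates, a standard device in the calculus of variations~\cite{Muller}. The iteration behind \eqref{c} is in the spirit of Widman's hole filling~\cite{Widman}.

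All of our mappings are assembled from local modifications, and we cannot allow any loss in the bilipschitz constant. For this we use a variant of the gluing lemmas of Dymond and Kalu\v{z}a~\cite[Sections~3 and~6]{DK}. The short proof is included in Section~\ref{sec:forcing}.

\begin{lemma}\label{lemma:glue}
Let $d\geq2$, let $(Q_i)$ be pairwise disjoint open cubes in $\R^d$, and let $\varphi$ and $\varphi_i$ be $L$-bilipschitz homeomorphisms of $\R^d$ with $\varphi_i=\varphi$ on $\partial Q_i$ for every $i$. Then the mapping equal to $\varphi_i$ on each $Q_i$, and to $\varphi$ elsewhere, is an $L$-bilipschitz homeomorphism of $\R^d$.
\end{lemma}

The main results follow quickly from these two statements.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose numbers $\Lambda_m\in(1,L^2)$ tending to $L^2$ and pairwise disjoint cubes $Q_m=b_m+\rho_mQ$ in the unit ball. Let $\varphi_m$ be given by Theorem~\ref{thm:local} for $\Lambda_m$. Define $f(b_m+\rho_mx):=b_m+\rho_m\varphi_m(x)$ for $x\in Q$, and let $f$ be the identity outside the cubes. By Lemma~\ref{lemma:glue}, $f$ is an $L$-bilipschitz homeomorphism.

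Suppose that $f=h\circ g$ with $\dis(g),\dis(h)<L^2$. Choose $m$ with $\dis(g),\dis(h)\leq\Lambda_m$. We may multiply $g$ by a constant, and adjust $h$ accordingly, so that $\lip(g)=\lip(g^{-1})\leq L$. Then the mapping $x\mapsto g(b_m+\rho_mx)/\rho_m$ on $Q$ contradicts the choice of $\varphi_m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Let $g$ be the composition of the $\lfloor N/2\rfloor$ factors which are applied first, and let $h$ be the composition of the others. Theorem~\ref{thm:main} gives $\alpha^{\lceil N/2\rceil}\geq L$, and the claim follows.
\end{proof}

\section{Notation}
The Euclidean norm is denoted by $|\cdot|$, the operator norm by $\|\cdot\|$ and open balls by $B(x,r)$. We write $\mean$ for an integral average. The letters $c$ and $C$ stand for positive constants which depend only on $d$ and may change from line to line.

\paragraph{Matrices and norms.}
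Matrices are identified with linear mappings, so $\bilip(M)$ and $\dis(M)$ are defined for invertible $M$. We write $M\invT$ for the inverse transpose of $M$, and $a\otimes n$ for the mapping $\xi\mapsto(n\cdot\xi)a$. A \emph{principal direction} of $M$ is a unit eigenvector of $M\tr M$. The dual ball of a norm $\nu$ on $\R^d$ is
\[
\nu^\circ:=\{v\in\R^d\colon v\cdot\xi\leq\nu(\xi)\text{ for all }\xi\in\R^d\}.
\]
If $\nu$ is differentiable at $\sigma$, then $\nabla\nu(\sigma)\in\nu^\circ$ and $\nabla\nu(\sigma)\cdot\sigma=\nu(\sigma)$. For an invertible matrix $P$,
\begin{equation}\label{eq:dual}
|P\invT v|\leq1\ \text{ for all }v\in\nu^\circ\qquad\Longleftrightarrow\qquad\nu(\xi)\leq|P\xi|\ \text{ for all }\xi\in\R^d.
\end{equation}

\paragraph{Mappings.}
From now on $d\geq2$, $1<L\leq\sqrt2$ and $1<\Lambda<L^2$ are fixed. In Sections~\ref{sec:norms} and~\ref{sec:layers} we will require $L$ to be close to $1$, in terms of $d$ only. We set
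\[
\mc K:=\{M\in\R^{d\times d}\colon\det M>0,\ \bilip(M)<L\}.
\]
For $M\in\mc K$, let $\mc F(M)$ be the set of $L$-bilipschitz homeomorphisms of $\R^d$ which agree with $M$ outside $Q$.

By invariance of domain, an $L$-bilipschitz mapping $g\colon B(x,r)\to\R^d$ covers $B(g(x),r/L)$. In particular, a bilipschitz mapping $\R^d\to\R^d$ is a homeomorphism. We use Rademacher's theorem, and the fact that bilipschitz mappings preserve null sets, without comment.

\section{Gluing and forcing.}\label{sec:forcing}
In this section we prove Lemma~\ref{lemma:glue} and make precise what it means for an oscillation to impose a bound on the first factor.

\begin{proof}[Proof of Lemma~\ref{lemma:glue}]
Call the glued mapping $F$. We have $\varphi_i(Q_i)=\varphi(Q_i)$, since both sets are the bounded component of $\R^d\setminus\varphi(\partial Q_i)$. Hence $F$ is a bijection.

Let $x,y\in\R^d$. If they lie in the same cube, then $|F(x)-F(y)|\leq L|x-y|$. Suppose they do not. If $x\in Q_i$, choose $x'\in[x,y]\cap\partial Q_i$, and if $x$ lies in no cube, put $x':=x$. Choose $y'\in[x',y]$ for $y$ in the same way. On each of the pairs $\{x,x'\}$, $\{x',y'\}$, $\{y',y\}$ the mapping $F$ agrees with a single $L$-Lipschitz mapping. Adding the three estimates gives $|F(x)-F(y)|\leq L|x-y|$. The same argument, with the open sets $\varphi(Q_i)$, applies to $F^{-1}$.
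\end{proof}

\begin{define}
A mapping $g\colon Q\to\R^d$ is \emph{admissible} for a bilipschitz homeomorphism $\varphi$ if $g$ is $L$-bilipschitz, $\dis(g)\leq\Lambda$ and $\dis(\varphi\circ g^{-1})\leq\Lambda$.

A \emph{test sequence} at $M\in\mc K$ is a sequence $(\varphi_k)$ in $\mc F(M)$ which converges uniformly to $M$. A \emph{response} to it is a uniform limit of mappings $g_k$, where $k$ runs through a subsequence and $g_k$ is admissible for $\varphi_k$.

The test sequence \emph{forces} a vector $v\in\R^d$ if every response $g$ satisfies
\[
|Dg(x)\invT v|\leq1\qquad\text{for almost every }x\in Q .
\]
A set $V\subseteq\R^d$ is \emph{forced at $M$} if a single test sequence at $M$ forces all its members.
\end{define}

Admissibility is a family of non-strict inequalities between finitely many distances, so it passes to limits. A response to a test sequence at $M$ is therefore admissible for $M$. Its derivative $P$ at any point of differentiability satisfies
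\begin{equation}\label{eq:admissible}
\bilip(P)\leq L,\qquad\dis(P)\leq\Lambda,\qquad\dis(MP^{-1})\leq\Lambda .
\end{equation}
In particular,
\begin{equation}\label{eq:perturb}
|P\invT v|\leq|P\invT\tilde v|+L|v-\tilde v|\qquad\text{for all }v,\tilde v\in\R^d.
\end{equation}
So, for a given response, one exceptional null set serves for all forced vectors. Note also that a test sequence which forces $v$ forces $\lambda v$ for all $\lambda\in[0,1]$.

\section{A family of norms.}\label{sec:norms}
Put $\ell:=\log L$ and
\[
\psi(\tau):=\frac{\tau}{2}-\frac{\tau^2}{4\ell},\qquad|\tau|\leq\ell .
\]
The derivative $\psi'$ decreases from $1$ to $0$ on this interval. On the convex cone $\{(a,b)\colon a>0,\ L^{-1}<b/a<L\}$ define
\[
\Phi(a,b):=a\exp\psi\bigl(\log(b/a)\bigr).
\]
This function is homogeneous of degree one. Its partial derivatives are $(1-\psi')\Phi/a$ and $\psi'\Phi/b$, so both are strictly positive. For $M\in\mc K$ we set $\nu_M(0):=0$ and
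\[
\nu_M(\xi):=\Phi(|\xi|,|M\xi|),\qquad\xi\neq0 .
\]
Since $|\psi|\leq\ell$, we have $L^{-1}|\xi|\leq\nu_M(\xi)\leq L|\xi|$. Also $\nu_I=|\cdot|$.

\begin{lemma}\label{lemma:norm}
If $L$ is sufficiently close to $1$, in terms of $d$, then for every $M\in\mc K$ the function $\nu_M$ is a norm with the following properties.
\begin{enumerate}[(i)]
\item\label{convex} If $\sigma\neq0$, $q>0$ and $z\cdot\nabla\nu_M(\sigma)=0$, then $\nu_M(q\sigma+z)^2\geq\nu_M(q\sigma)^2+\frac12|z|^2$.
\item\label{principal} Let $\sigma,n$ be orthogonal principal directions of $M$, and put $s:=|M\sigma|$, $\lambda:=|Mn|$, $\mu:=\psi'(\log s)$. Then $\nabla\nu_M(\sigma)=\Phi(1,s)\sigma$ and, as $\theta\to0$,
\[
\nu_M(\sigma+\theta n)^2=\nu_M(\sigma)^2\Bigl(1+\bigl(1-\mu+\mu\lambda^2s^{-2}\bigr)\theta^2+O(\theta^4)\Bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau(\xi):=\log(|M\xi|/|\xi|)$, so that $\nu_M(\xi)=|\xi|e^{\psi(\tau(\xi))}$. Since $\|M\tr M-I\|\leq C\ell$, the function $\tau$ and its derivatives of order at most two are bounded by $C\ell$ on the unit sphere. As $|\psi|\leq\ell$, $|\psi'|\leq1$ and $|\psi''|=1/(2\ell)$, the same holds for $\psi\circ\tau$. By homogeneity, the Hessian of $\frac12\nu_M^2$ is within $C\ell$ of $I$ at every $\xi\neq0$.

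If $C\ell\leq\frac12$, it follows that $\nu_M^2-\frac12|\cdot|^2$ is convex. Hence $\nu_M$ is a norm, and \eqref{convex} is the tangent inequality for this convex function at $q\sigma$.

A principal direction is a critical point of $\tau$, which gives the formula for $\nabla\nu_M(\sigma)$. The expansion follows from $|\sigma+\theta n|^2=1+\theta^2$ and $|M(\sigma+\theta n)|^2=s^2+\lambda^2\theta^2$.
\end{proof}

We assume from now on that the conclusion of Lemma~\ref{lemma:norm} holds. The next lemma says that a lower bound on $P$ which is nearly attained in the dual sense is also nearly attained in the corresponding direction.

\begin{lemma}\label{lemma:pointwise}
Let $\nu=\nu_N/T$, where $N\in\mc K$ and $\frac12\leq T\leq8$. Let $\nu(\sigma)=1$ and $v:=\nabla\nu(\sigma)$. If $\bilip(P)\leq L$ and $\nu(\xi)\leq|P\xi|$ for all $\xi$, then
\[
|P\sigma|\leq1+C\bigl(1-|P\invT v|\bigr).
\]
\end{lemma}
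\begin{proof}
Put $q:=|P\invT v|$. Then $q\leq1$ by \eqref{eq:dual}, and $q\geq|v|/L\geq1/(L|\sigma|)\geq\frac1{16}$. Define $\xi$ by $P\xi=P\invT v/q$ and let $z:=\xi-q\sigma$. We have $|P\xi|=1$ and $v\cdot\xi=q$, so $v\cdot z=0$. Lemma~\ref{lemma:norm}\eqref{convex} gives
\[
1\geq\nu(\xi)^2\geq q^2+\frac{|z|^2}{2T^2}.
\]
Moreover $P\xi\cdot Pz=v\cdot z/q=0$. Therefore $q^2|P\sigma|^2=1+|Pz|^2\leq1+C(1-q)$, and the claim follows because $q\geq\frac1{16}$.
\end{proof}

\section{Laminates with thin layers.}\label{sec:layers}
The aim of this section is the following theorem, which combines test sequences at two matrices into a test sequence at their weighted average. Part~\eqref{lam3} is observation~\eqref{c} from the introduction.

\begin{thm}\label{thm:laminate}
There are constants $c_1\in(0,1)$ and $C_1>0$, depending only on $d$, such that the following holds whenever $L$ is sufficiently close to $1$ in terms of $d$. Let $M',M''\in\mc K$ satisfy $M'-M''=a\otimes n$ with $|n|=1$. Let $0<p\leq\frac12$ and $M:=pM'+(1-p)M''$. Suppose that $V'$ is forced at $M'$ and $V''$ is forced at $M''$. Then $M\in\mc K$, and one test sequence at $M$ forces all of the following vectors.
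\begin{enumerate}[(i)]
\item\label{lam1} Every $v\in V'\cap V''$.
\item\label{lam2} The vector $v/(1+C_1p|v|)$, for every $v\in V''$.
\item\label{lam3} The vector
\[
\frac{pv'+(1-p)v''}{1-c_1\gamma p^{1/(2d)}},
\]
whenever $\gamma\in(0,1)$ and
\begin{itemize}
\item $\nu=\nu_N/T$ for some $N\in\mc K$ and $T\in[\frac12,8]$, and $\nu^\circ\subseteq V''$;
\item $v''=\nabla\nu(\sigma)$ for some non-zero $\sigma\perp n$;
\item $v'-v''\in\R n$ and $v'/(1-\gamma)\in V'$.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{proof}
We first note that the whole segment $M_\lambda:=M''+\lambda a\otimes n$, $0\leq\lambda\leq1$, lies in $\mc K$. Indeed, with $b:=n\cdot(M'')^{-1}a$, the determinant $\det M_\lambda=(1+\lambda b)\det M''$ is affine in $\lambda$ and hence positive. Further,
\[
M_\lambda^{-1}=(M'')^{-1}-\frac{\lambda}{1+\lambda b}(M'')^{-1}(a\otimes n)(M'')^{-1},
\]
and the coefficient is increasing in $\lambda$. So the inverses also run along a segment, and the claim follows from convexity of the operator norm.

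\paragraph{Construction of the test sequence.}
Let $\beta\colon\R\to\R$ be the $1$-periodic Lipschitz function with $\beta(0)=0$ whose derivative is $1-p$ on $\Z+(-\frac p2,\frac p2)$ and $-p$ almost everywhere else. For $j\geq1$ put
\[
S_j:=\{x\colon\dist(jx\cdot n,\Z)<p/2\},\qquad\zeta_j(x):=\min\{1,\sqrt j\,\dist(x,\R^d\setminus Q)\},
\]
and let $U_j$ be the interior of $\{\zeta_j=1\}$. Define
\[
\omega_j(x):=Mx+j^{-1}\zeta_j(x)\beta(jx\cdot n)\,a .
\]
For any $x,y$ there is $\lambda\in[0,1]$ such that
\[
|\omega_j(x)-\omega_j(y)-M_\lambda(x-y)|\leq Cj^{-1/2}|x-y| .
\]
The segment is a compact subset of $\mc K$, so $\omega_j\in\mc F(M)$ for all large $j$.

The mapping $\omega_j$ is locally affine with derivative $M'$ on $U_j\cap S_j$, and with derivative $M''$ on $U_j\setminus\overline{S_j}$. Fill both of these open sets, up to a null set, with disjoint open dyadic cubes. Let $(\varphi_k')$ and $(\varphi_k'')$ be test sequences forcing $V'$ and $V''$. On each cube $x_1+\rho Q$ of the first set replace $\omega_j$ by
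\[
x\mapsto\omega_j(x_1)+\rho\,\varphi_k'\bigl((x-x_1)/\rho\bigr),
\]
and use $\varphi_k''$ in the same way on the second set. By Lemma~\ref{lemma:glue}, the resulting mapping $\omega_{j,k}$ belongs to $\mc F(M)$. It converges uniformly to $\omega_j$ as $k\to\infty$.

Let $\mc G_j$ be the set of $L$-bilipschitz mappings $g\colon Q\to\R^d$ such that
\begin{equation}\label{eq:phases}
\begin{aligned}
|Dg\invT v|&\leq1\quad\text{a.e.\ on }U_j\cap S_j,\text{ for all }v\in V',\\
|Dg\invT v|&\leq1\quad\text{a.e.\ on }U_j\setminus S_j,\text{ for all }v\in V''.
\end{aligned}
\end{equation}
If $g$ is admissible for $\omega_{j,k}$, then its rescaled restriction to any of our cubes is admissible for $\varphi_k'$ or $\varphi_k''$. So, for fixed $j$, every uniform limit of such mappings as $k\to\infty$ lies in $\mc G_j$. Admissibility and membership of $\mc G_j$ are unaffected by adding a constant. By the Arzel\`a--Ascoli theorem we may therefore choose $k(j)$ so large that $\varphi_j:=\omega_{j,k(j)}$ is within $1/j$ of $\omega_j$, and every mapping admissible for $\varphi_j$ is within $1/j$ of a member of $\mc G_j$. (If $\mc G_j$ is empty, this means that there is no such mapping.)

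The sequence $(\varphi_j)$ is a test sequence at $M$. Fix a response $g$ to it. Along a subsequence, to which we now restrict, $g$ is the uniform limit of mappings $g_j\in\mc G_j$.

\paragraph{Passing to the limit.}
Let $v',v''$ be vectors with $v'-v''=\eta n$ for some $\eta\in\R$, and put $v:=pv'+(1-p)v''$. The function
\[
u_j(x):=v\cdot x+j^{-1}\eta\,\beta(jx\cdot n)
\]
has gradient $v'$ on $S_j$ and $v''$ almost everywhere else. Let $w_j:=u_j\circ g_j^{-1}$ and $w:=v\cdot g^{-1}$. Almost everywhere,
\[
\nabla w_j\circ g_j=Dg_j\invT\nabla u_j,\qquad\nabla w\circ g=Dg\invT v .
\]
Take any ball $B(x_0,3\rho)\subseteq Q$ and put $B:=B(g(x_0),\rho)$. For large $j$ we have $B(x_0,2\rho)\subseteq U_j$ and $B\subseteq g_j(B(x_0,2\rho))$. Moreover, $w_j\to w$ uniformly on $B$. By lower semicontinuity,
\begin{equation}\label{eq:lsc}
\mean_B|\nabla w|\leq\liminf_j\ \mean_B|\nabla w_j| .
\end{equation}
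By Lebesgue's differentiation theorem, any bound for the right-hand side which is independent of the ball is an almost everywhere bound for $|Dg\invT v|$.

For \eqref{lam1} and \eqref{lam2} take $v'=v''=v$. In case \eqref{lam1} we have $|\nabla w_j|\leq1$ almost everywhere on $B$. In case \eqref{lam2} this holds outside $g_j(S_j)$. That set occupies a proportion at most $Cp+o(1)$ of $B$, and on it $|\nabla w_j|\leq L|v|$. This proves both statements.

\paragraph{The thin layer estimate.}
Let the data be as in \eqref{lam3}, with $\sigma$ normalised so that $\nu(\sigma)=1$. Then $v\cdot\sigma=v''\cdot\sigma=1$. Define
\[
\delta_j:=1-|Dg_j\invT\nabla u_j| .
\]
By \eqref{eq:phases}, \eqref{eq:dual} and Lemma~\ref{lemma:pointwise}, almost everywhere on $U_j$ we have $0\leq\delta_j\leq1$ and
\begin{equation}\label{eq:delta}
\delta_j\geq\gamma\ \text{ on }S_j,\qquad|Dg_j\,\sigma|\leq1+C\delta_j\ \text{ off }S_j .
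\end{equation}
Let $Q'$ be a cube with centre $x_0$ and diameter $\rho$ which has edges parallel to $n$ and to $\sigma$. For large $j$ we have $g_j(Q')\subseteq B$, and so $\mean_B|\nabla w_j|\leq1-c\mean_{Q'}\delta_j$. In view of \eqref{eq:lsc}, it remains to prove that
\begin{equation}\label{eq:goal}
\mean_{Q'}\delta_j\geq c\gamma p^{1/(2d)}-o(1).
\end{equation}
Here and below $o(1)$ refers to $j\to\infty$, with all other data fixed.

Magnify the domain and the target by the factor $j$, so that the laminate has period $1$. Write $G$, $u$ and $\delta$ for the mappings
\[
x\mapsto jg_j(x/j),\qquad x\mapsto ju_j(x/j),\qquad x\mapsto\delta_j(x/j).
\]
For large $j$ the properties listed above hold throughout the $10$-neighbourhood of $jQ'$. Let $H:=\{x\in jQ'\colon x\cdot n\in\Z\}$, and let $\langle\cdot\rangle$ denote the mean over $x\in H$ with respect to $(d-1)$-dimensional measure. For $0<Y\leq\frac12$ put
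\[
m(Y):=\Bigl\langle\mean_{|y|<Y}\delta(x+yn)\Bigr\rangle .
\]
Then
\begin{equation}\label{eq:ends}
m(\tfrac12)=\mean_{Q'}\delta_j+o(1),\qquad m(Y)\geq\gamma/2\quad\text{for }Y<p .
\end{equation}
Set $\kappa:=\sqrt{L^2-L^{-2}}$ and assume that $\kappa\leq1$. We claim that there is $C_0\geq1$, depending only on $d$, such that
\begin{equation}\label{eq:decay}
m(\kappa Y/2)\leq C_0\,m(Y)+o(1)\qquad\text{for }p\leq Y\leq\tfrac12 .
\end{equation}

Fix such a $Y$. For $x\in H$ define
\[
\Gamma(x):=\mean_{Y/2<|y|<Y}G(x+yn),\qquad e(x):=\mean_{Y/2<|y|<Y}\delta(x+yn).
\]
We have $\langle e\rangle\leq2m(Y)$. The points $x+yn$ involved lie outside the thin layers, so \eqref{eq:delta} and Fubini's theorem give
\begin{equation}\label{eq:speed}
|\partial_\sigma\Gamma|\leq1+Ce\qquad\text{almost everywhere on }H .
\end{equation}
The vectors $G(x\pm yn)-G(x)$ have length at most $L|y|$, and their difference has length at least $2|y|/L$. By the parallelogram law their average has length at most $\kappa|y|$. Hence
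\begin{equation}\label{eq:close}
|\Gamma(x)-G(x)|\leq\kappa Y .
\end{equation}

We now follow the function $u\circ G^{-1}$ along translates of $\Gamma$. For $|z|<3\kappa Y$ let
\[
X(x,z):=G^{-1}(\Gamma(x)+z).
\]
By \eqref{eq:close} this point is well defined and lies within distance $4$ of $x$. So $u(X(x,z))-v\cdot x$ is bounded independently of $j$. The set $H$ is a union of segments parallel to $\sigma$ whose common length tends to infinity, and $v\cdot\sigma=1$. Therefore, uniformly in $z$,
\[
\bigl\langle\partial_\sigma[u(X(\cdot,z))]\bigr\rangle=1+o(1).
\]
For each $x$, the function $u\circ G^{-1}$ is differentiable at $\Gamma(x)+z$, with gradient of length $1-\delta(X(x,z))$, for almost every $z$. So the chain rule and \eqref{eq:speed} give, for almost every $(x,z)$,
\[
\partial_\sigma[u(X(x,z))]\leq\bigl(1-\delta(X(x,z))\bigr)\bigl(1+Ce(x)\bigr)\leq1-\delta(X(x,z))+Ce(x).
\]
Averaging over $x$ and $z$, we obtain
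\begin{equation}\label{eq:upper}
\Bigl\langle\mean_{|z|<3\kappa Y}\delta(X(x,z))\Bigr\rangle\leq Cm(Y)+o(1).
\end{equation}

On the other hand, \eqref{eq:close} implies $G(B(x,\kappa Y))\subseteq B(\Gamma(x),3\kappa Y)$. Since $\delta\geq0$, a change of variables gives
\[
\mean_{|z|<3\kappa Y}\delta(X(x,z))\geq(3L)^{-d}\mean_{B(x,\kappa Y)}\delta .
\]
The ball $B(x,\kappa Y)$ contains the box $x+R+(-\kappa Y/2,\kappa Y/2)n$, where $R$ is a centred cube of side $\kappa Y/d$ in $n^\perp$. This box has volume at least $c(\kappa Y)^d$. Averaging over $x\in H$, we see that the left-hand side of \eqref{eq:upper} is at least $c\,m(\kappa Y/2)-o(1)$. This proves \eqref{eq:decay}.

The constant $C_0$ does not depend on $L$. We now require $L$ to be so close to $1$ that
\[
(2/\kappa)^{1/(2d)}\geq C_0 .
\]
Put $Y_i:=\frac12(\kappa/2)^i$ and let $k\geq1$ be the least index with $Y_k<p$. Then $(2/\kappa)^{k-1}\leq1/p$, so $C_0^{k-1}\leq p^{-1/(2d)}$. Applying \eqref{eq:decay} at $Y_0,\ldots,Y_{k-1}$ and using \eqref{eq:ends}, we get
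\[
\gamma/2\leq m(Y_k)\leq C_0\,p^{-1/(2d)}\mean_{Q'}\delta_j+o(1).
\]
This is \eqref{eq:goal}.
\end{proof}

We fix $L_0=L_0(d)\in(1,\sqrt2]$ so that Lemma~\ref{lemma:norm} and Theorem~\ref{thm:laminate} apply to all $L\leq L_0$, and we assume that $L\leq L_0$. Note that $L_0$ does not depend on $\Lambda$.

\section{Improving the bound in one direction.}\label{sec:one}
This section contains observations \eqref{a} and \eqref{b} from the introduction. Since $\Lambda<L^2$ and $\psi'(\ell)=0$, we can choose numbers $1<L_1<L_2<L_3<L_4<L$ such that
\begin{equation}\label{eq:L1}
L_1^2\sqrt{1-\mu_1}>\Lambda,\qquad\text{where }\mu_1:=\psi'(\log L_1).
\end{equation}
Observe that $\psi'(-\log L_1)=1-\mu_1$. Near the boundary of $\mc K$ there is no room to oscillate, so we weaken the bound there by the factor
\[
\chi(M):=1+7\,\frac{\max\{0,\bilip(M)-L_2\}}{L_3-L_2}.
\]
For $t>0$ let $\mathrm S(t)$ be the statement
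\begin{center}
for every $M\in\mc K$, the set $\dfrac{\nu_M^\circ}{t\chi(M)}$ is forced at $M$.
\end{center}

\begin{lemma}\label{lemma:one}
There is $\gamma=\gamma(d,L,\Lambda)\in(0,1)$ with the following property. Suppose that $\mathrm S(t)$ holds. Let $M\in\mc K$ with $\bilip(M)\leq L_4$, and let $\sigma$ be a unit vector. Then there are a unit vector $n\perp\sigma$ and a matrix $M'\in\mc K$ such that $M'=M$ on $n^\perp$ and the vector
\[
\frac{(1+\gamma)\nabla\nu_{M'}(\sigma)}{t\chi(M)}
\]
is forced at $M'$.
\end{lemma}
\begin{proof}
Put $s:=|M\sigma|$ and
\[
\lambda:=\begin{cases}
1&\text{if }L_1^{-1}\leq s\leq L_1,\\
L_1^{-1}&\text{if }s>L_1,\\
L_1&\text{if }s<L_1^{-1}.
\end{cases}
\]
Choose a unit vector $n\perp\sigma$ such that $M\tr M\sigma$ lies in the span of $\sigma$ and $n$. Let $M'$ agree with $M$ on $n^\perp$, and let $M'n$ be the vector of length $\lambda$, orthogonal to $M(n^\perp)$, for which $\det M'>0$.

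Then $n$ is a principal direction of $M'$. So is $\sigma$, because $M'\sigma\cdot M'\xi=s^2\,\sigma\cdot\xi$ holds for $\xi\in n^\perp$ and for $\xi=n$. Moreover,
\[
\bilip(M')\leq\max\{\bilip(M),L_1\}\leq L_4,
\]
so $M'\in\mc K$ and $\chi(M')\leq\chi(M)$. Write $v:=\nabla\nu_{M'}(\sigma)$.

\paragraph{Moderate stretch.}
Suppose that $L_1^{-1}\leq s\leq L_1$. Put $\alpha:=L_2/L_1-1$ and
\[
M_\pm:=M'(I\pm\alpha\,n\otimes\sigma).
\]
These matrices map the plane spanned by $\sigma,n$ and its orthogonal complement to orthogonal subspaces. On the plane they are $L_2$-bilipschitz, and on the complement they agree with $M$. Hence $M_\pm\in\mc K$ and $\chi(M_\pm)\leq\chi(M)$.

We claim that
\begin{equation}\label{eq:zigzag}
\nu_{M_\pm}(\xi)>v\cdot\xi\qquad\text{for every unit vector }\xi .
\end{equation}
Let $x:=\sigma\cdot\xi$. By Lemma~\ref{lemma:norm}\eqref{principal} we have $v\cdot\xi=\Phi(1,s)x$, so we may assume that $x>0$. Clearly $|\xi|\geq x$. Taking the component along $M'\sigma$ shows that $|M_\pm\xi|\geq sx$. Equality in the first of these inequalities means that $\xi=\sigma$, and then the second is strict. As $\Phi$ has strictly positive partial derivatives on a convex cone,
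\[
\nu_{M_\pm}(\xi)=\Phi(|\xi|,|M_\pm\xi|)>\Phi(x,sx)=v\cdot\xi .
\]
This proves \eqref{eq:zigzag}.

The argument applies to every triple $(M',\sigma,n)$ in which $\det M'>0$, $\bilip(M')\leq L_4$, and $\sigma,n$ are orthogonal principal directions with $|M'\sigma|\in[L_1^{-1},L_1]$ and $|M'n|=1$. These triples form a compact set. Hence $(1+\gamma)v\in\nu_{M_\pm}^\circ$ for some $\gamma>0$ depending only on $d,L,\Lambda$.

By $\mathrm S(t)$, the vector $(1+\gamma)v/(t\chi(M))$ is forced at both $M_+$ and $M_-$. These matrices have average $M'$ and difference $2\alpha(M'n)\otimes\sigma$. So the same vector is forced at $M'$, by Theorem~\ref{thm:laminate}\eqref{lam1}.

\paragraph{Extreme stretch.}
Now suppose that $s\geq L_1$ and $\lambda=L_1^{-1}$, or that $s\leq L_1^{-1}$ and $\lambda=L_1$. Let $P$ be any matrix satisfying \eqref{eq:admissible} with $M'$ in place of $M$, and put
\[
T_P:=\max_{\xi\neq0}\frac{\nu_{M'}(\xi)}{|P\xi|}.
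\]
By \eqref{eq:dual} we have $|P\invT v|\leq T_P$. We claim that this inequality is strict.

Otherwise there is $\xi\neq0$ with $v\cdot\xi=T_P|P\xi|\geq\nu_{M'}(\xi)$. By Lemma~\ref{lemma:norm}\eqref{convex}, $\xi$ is a positive multiple of $\sigma$. Thus $\nu_{M'}(\sigma)=T_P|P\sigma|$. For every $\theta$,
\begin{align*}
|P\sigma|^2+\theta^2|Pn|^2&=\tfrac12\bigl(|P(\sigma+\theta n)|^2+|P(\sigma-\theta n)|^2\bigr)\\
&\geq\frac{\nu_{M'}(\sigma+\theta n)^2+\nu_{M'}(\sigma-\theta n)^2}{2T_P^2}.
\end{align*}
Letting $\theta\to0$ and using Lemma~\ref{lemma:norm}\eqref{principal}, we obtain
\[
\frac{|Pn|^2}{|P\sigma|^2}\geq1-\mu+\mu\frac{\lambda^2}{s^2},\qquad\mu=\psi'(\log s).
\]
If $s\geq L_1$, then $\mu\leq\mu_1$ and
\[
\dis(M'P^{-1})\geq\frac{|M'\sigma|}{|P\sigma|}\cdot\frac{|Pn|}{|M'n|}\geq\frac s\lambda\sqrt{1-\mu}\geq L_1^2\sqrt{1-\mu_1}.
\]
If $s\leq L_1^{-1}$, then $\mu\geq1-\mu_1$ and
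\[
\dis(P)\geq\frac{|Pn|}{|P\sigma|}\geq\frac\lambda s\sqrt\mu\geq L_1^2\sqrt{1-\mu_1}.
\]
By \eqref{eq:L1}, either conclusion contradicts \eqref{eq:admissible}. This proves the claim.

The quadruples $(M',\sigma,n,P)$ with the properties just used, and with $\det M'>0$ and $\bilip(M')\leq L_4$, again form a compact set. After decreasing $\gamma$, we therefore have $(1+\gamma)|P\invT v|\leq T_P$ for all of them.

Take the test sequence at $M'$ provided by $\mathrm S(t)$. The derivative $P$ of any response satisfies, almost everywhere, both \eqref{eq:admissible} for $M'$ and $T_P\leq t\chi(M')\leq t\chi(M)$. So this sequence forces $(1+\gamma)v/(t\chi(M))$.
\end{proof}

\section{Improving the bound in all directions.}\label{sec:all}
We now apply Lemma~\ref{lemma:one} inside thin layers, once for each member of a net of directions, and deduce Theorem~\ref{thm:local}.

\begin{prop}\label{prop:improve}
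There is $\varepsilon=\varepsilon(d,L,\Lambda)\in(0,\frac12]$ such that, for every $t\in[\frac12,2]$, the statement $\mathrm S(t)$ implies $\mathrm S((1-\varepsilon)t)$.
\end{prop}
\begin{proof}
For any matrix $P$ with $\bilip(P)\leq L$ and any $M\in\mc K$ we have $\nu_M(\xi)\leq L|\xi|\leq2|P\xi|$. Hence
\begin{equation}\label{eq:trivial}
\tfrac12\nu_M^\circ\text{ is forced at }M\text{ by the constant test sequence.}
\end{equation}
Assume $\mathrm S(t)$, fix $M\in\mc K$ and put $T:=t\chi(M)$. If $T\geq4$, then $(1-\varepsilon)T\geq2$ and \eqref{eq:trivial} gives what we need. So we may suppose that $\frac12\leq T<4$. Then $\chi(M)<8$, and so $\bilip(M)<L_3$.

Let $p>0$ be small. In this proof, the required smallness of $p$ and the constants in $O(\cdot)$ depend only on $d,L,\Lambda$. Put $\theta:=p^{1/(2d)}$. Choose unit vectors $\sigma_1,\ldots,\sigma_r$ such that every unit vector is within $\theta$ of one of them and
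\[
r\leq C\theta^{1-d}\leq Cp^{-1/2}.
\]

\paragraph{Choice of the matrices.}
Set $N_r:=M$. For $j=r,r-1,\ldots,1$ apply Lemma~\ref{lemma:one} to $N_j$ and $\sigma_j$, obtaining $n_j$ and $N_j'$, and define $N_{j-1}$ by
\[
N_j=pN_j'+(1-p)N_{j-1}.
\]
Then $\|N_{j-1}-N_j\|\leq6p$, so $\|N_j-M\|=O(\sqrt p)$ throughout. For small $p$ this guarantees that $N_j\in\mc K$ and $\bilip(N_j)\leq L_4$, so the recursion is legitimate. The matrix $N_j'-N_{j-1}$ vanishes on $n_j^\perp$, and hence has the form $a_j\otimes n_j$.

The quantities $\chi(N)$, $\nu_N(\sigma)$ and $\nabla\nu_N(\sigma)$ depend on $N$ in a Lipschitz manner, uniformly for unit vectors $\sigma$ and for $N\in\mc K$ with $\bilip(N)\leq L_4$. By $\mathrm S(t)$ at $N_0$, there is therefore a number $T_0\geq T$, with $T_0=T(1+O(\sqrt p))$, such that $\nu_M^\circ/T_0$ is forced at $N_0$. Put
\[
T_j:=T_0(1+6C_1p)^j,\qquad\epsilon:=c_1\gamma\theta/8,
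\]
where $c_1,C_1$ come from Theorem~\ref{thm:laminate} and $\gamma$ from Lemma~\ref{lemma:one}. For all $j\leq r$ we have $T_j=T(1+O(\sqrt p))$ and $T_j\in[\frac12,8]$.

\paragraph{The induction.}
We claim that, for $j=0,\ldots,r$, the set
\[
V_j:=\frac1{T_j}\Bigl(\nu_M^\circ\cup\bigl\{(1+\epsilon)\nabla\nu_M(\sigma_i)\colon1\leq i\leq j\bigr\}\Bigr)
\]
is forced at $N_j$. We have just seen this for $j=0$. Suppose that it holds for $j-1$. Define
\[
\nu:=\frac{\nu_M}{T_{j-1}},\qquad v'':=\nabla\nu(\sigma_j),\qquad
v':=v''+\frac{\nabla\nu_{N_j'}(\sigma_j)-\nabla\nu_{N_j}(\sigma_j)}{t\chi(N_j)}.
\]
The norms $\nu_{N_j'}$ and $\nu_{N_j}$ agree on the hyperplane $n_j^\perp$, which contains $\sigma_j$. Hence $v'-v''\in\R n_j$. Also,
\[
v'=\frac{\nabla\nu_{N_j'}(\sigma_j)}{t\chi(N_j)}+O(\sqrt p).
\]
By Lemma~\ref{lemma:one} and \eqref{eq:perturb}, there is a test sequence at $N_j'$ whose responses satisfy, almost everywhere,
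\[
|Dg\invT v'|\leq\frac1{1+\gamma}+O(\sqrt p)\leq1-\frac\gamma4 .
\]

Apply Theorem~\ref{thm:laminate} to $N_j'$ and $N_{j-1}$, with $V':=\{v'/(1-\gamma/4)\}$ and $V'':=V_{j-1}$. It provides one test sequence at $N_j$. All members of $V_{j-1}$ have length at most $6$, so by part~\eqref{lam2} this sequence forces $V_{j-1}/(1+6C_1p)$. This accounts for all of $V_j$ except the vector with $i=j$.

For that vector, note that $pv'+(1-p)v''=v''+O(p)$. By part~\eqref{lam3} and \eqref{eq:perturb}, every response to the same sequence satisfies, almost everywhere,
\[
|Dg\invT v''|\leq1-\tfrac14c_1\gamma\theta+O(p)\leq\frac1{1+\epsilon}.
\]
So $(1+\epsilon)v''$ is forced too. As $T_j\geq T_{j-1}$, this completes the induction.

\paragraph{Conclusion.}
Let $g$ be a response to the test sequence forcing $V_r$ at $N_r=M$. Given a unit vector $\xi$, choose $i$ with $|\xi-\sigma_i|\leq\theta$. By Taylor's theorem, $\nabla\nu_M(\sigma_i)\cdot\xi=\nu_M(\xi)(1+O(\theta^2))$. So, outside a null set independent of $\xi$,
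\[
|Dg\,\xi|\geq\frac{1+\epsilon}{T_r}\,\nabla\nu_M(\sigma_i)\cdot\xi\geq\bigl(1+\epsilon-O(\theta^2+\sqrt p)\bigr)\frac{\nu_M(\xi)}T .
\]
The gain $\epsilon$ is a fixed multiple of $\theta=p^{1/(2d)}$, whilst $\theta^2+\sqrt p=o(\theta)$ as $p\to0$. We fix $p$ so small that the last bracket is at least $1+\epsilon/2$, and define $\varepsilon$ by $(1-\varepsilon)(1+\epsilon/2)=1$. By \eqref{eq:dual}, the set $\nu_M^\circ/((1-\varepsilon)T)$ is forced at $M$. Neither $p$ nor $\varepsilon$ depends on $M$ or $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The statement $\mathrm S(2)$ holds by \eqref{eq:trivial}. Applying Proposition~\ref{prop:improve} finitely many times, we obtain $\mathrm S(t)$ for some $t<\frac12$.

Since $\chi(I)=1$ and $\nu_I=|\cdot|$, there is a test sequence $(\varphi_k)$ at $I$ all of whose responses satisfy $|Dg\,\xi|\geq|\xi|/t\geq2|\xi|$ almost everywhere. Responses are $L$-Lipschitz and $L<2$, so there are none. If every $\varphi_k$ had an admissible mapping, then after adding constants the Arzel\`a--Ascoli theorem would produce a response. Hence some $\varphi_k\in\mc F(I)$ has no admissible mapping, and we take $\varphi:=\varphi_k$.
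\end{proof}

\end{document}
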